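\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\rr{{\mathbb R}}
\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\alg{{\mathbb A}}
\def\rkk{\rr^k}
\def\Om{\Omega}
\def\si{\sigma}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\ep{\varepsilon}
\def\wh{\widehat}
\def\stb{,\ldots ,}

\begin{document}

\title{A quantitative solution to the finite Steinhaus problem and the
discrepancy of congruent copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a set of $n\ge 2$ points in $\rkk$ $(k\ge 2)$, and let
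$1\le m\le n-1$. By a theorem of Kiss and Laczkovich, no set meets every
congruent copy of $K$ in exactly $m$ points. We prove that there is a finite
family of copies of $K$ on which every set, measurable or not, has mean square
error at least $c\cdot m(1-m/n)\cdot n^{-C/k}$, where $c,C>0$ are absolute
constants. In every dimension the exponent is optimal up to the value of $C$.
It follows that the least discrepancy of a two-coloring of $\rkk$ on the
congruent copies of an $n$-point set is $n^{1/2-\Theta (1/k)}$. In high
dimensions this grows like a power of $n$, while in the plane we construct
sets for which it is $O(\log ^2 n)$.
\end{abstract}

\section{Introduction and main results}
A set $S\subset \rkk$ is an {\it $m$-Steinhaus set} for $K\subset \rkk$ if each
congruent copy of $K$ contains exactly $m$ points of $S$. Steinhaus asked about
the case $K=\zz ^2$, $m=1$, and S. Jackson and R.D. Mauldin \cite{JM} constructed
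such a set by transfinite induction. Jackson then raised the same question for
finite sets. Sets of small cardinality were treated in \cite{GMW} and
\cite{HJL}, and measurable solutions were excluded in \cite{KP}. The problem
was settled by G. Kiss and M. Laczkovich \cite{KL}. They deduced from their
solution of the discrete Pompeiu problem that a finite set $K\subset \rkk$
$(k\ge 2)$ has no $m$-Steinhaus set if $0<m<|K|$.

Their argument concerns exact equations. It produces a copy of $K$ on which the
count is wrong, but gives no estimate for the size of the error or for the
proportion of the wrong copies. Our subject is the question of how close a set
can come to being a Steinhaus set. We write $G_k$ for the group of rigid
motions of $\rkk$. For $m=|K|/2$ the question takes the following form.

\begin{defin}
The {\it discrepancy} of a coloring $f\colon \rkk \to \{ -1,1\}$ with respect to
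a finite set $K\subset \rkk$ is
$$\max _{\phi \in G_k} \Big| \sum_{a\in K} f(\phi (a)) \Big| .$$
Its minimum over all colorings $f$ and all sets $K$ of $n$ points is denoted by
$D_k (n)$.
\end{defin}

Thus the coloring and the set may be designed for each other, and the coloring
need not be measurable. There are three groups of earlier results that bear on
this quantity.
\begin{enumerate}[$\bullet$]
\item The theorem of \cite{KL} gives $D_k (n)\ge 1$ for $k\ge 2$. We are not
aware of a better published bound in any dimension.
\item The theory of irregularities of distribution \cite{BC} gives lower bounds
of polynomial order in related problems. There the test sets are measurable,
usually convex, and as a rule dilations are allowed besides rigid motions.
\item Recently it has become possible to transfer results on the chromatic
number of $\rkk$ from measurable colorings to arbitrary ones. This was done by
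OpenAI \cite{OA} for $k=2$, by M. Koshelev, A. Kupavskii and V. Voronov
\cite{KKV} for $k=3$, and by J. Davies \cite{D} for $k\ge 4$. These results
concern algebraic distances.
\end{enumerate}

We prove the following bounds.

\begin{theorem}\label{t1}
There are absolute constants $c,C>0$, and constants $C_k$ depending only on $k$,
such that
$$c\cdot n^{\frac12 -\frac{C}{k}} \le D_k (n)\le
C_k \cdot n^{\frac12 -\frac{1}{2k-2}} (\log n)^{5/2}$$
for every $k\ge 2$ and $n\ge 2$. In the plane we have
$D_2 (n)\le C_2 \log ^2 n$.
\end{theorem}

The lower bound is a special case of our main result, which reads as follows.

\begin{theorem}\label{t2}
There are absolute constants $c,C>0$ with the following property. Let $k\ge 2$,
let $K\subset \rkk$ have $n\ge 2$ elements, and put $\de =c\cdot n^{-C/k}$. Then
there are $\phi _1 \stb \phi _N \in G_k$ (not necessarily distinct) such that
\begin{equation}\label{e1}
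\frac1N \sum_{j=1}^N \big( |S\cap \phi _j (K)|-m\big) ^2 \ge
\de \cdot m\Big( 1-\frac mn \Big)
\end{equation}
for every set $S\subset \rkk$ and every real number $m\in [1,n-1]$.

If $K$ lies in a hyperplane, then the same holds with a number $\de >0$ that
depends only on $k$.
\end{theorem}

If the points are put into $S$ independently with probability $m/n$, then the
expectation of the left side of \eqref{e1} is $m(1-m/n)$. So the theorem says
that no set improves on a random set by more than a factor of order $n^{C/k}$,
and its last assertion is sharp up to the constant. For general $K$ the exponent
$C/k$ cannot be replaced by any number less than $1/(k-1)$. This follows from
the next result.

\begin{theorem}\label{t3}
Let $k,d\ge 2$, and color $x\in \rkk$ by the residue of $\lfloor x_1 \rfloor$
modulo $d$. For every $n\ge 2$ there is an $n$-point set $K\subset \rkk$ such
that, in every congruent copy of $K$, the number of points of each color is
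$$\frac nd +O(\log ^2 n) \quad \text{if } k=2, \qquad
\frac nd +O\big( n^{\frac12 -\frac1{2k-2}} (\log n)^{5/2} \big) \quad
\text{if } k\ge 3.$$
The implied constants depend only on $k$ and $d$.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{t1}]
Let $f$ be a coloring, and put $S=f^{-1} (1)$. The sum of $f$ on $\phi (K)$ is
$2|S\cap \phi (K)|-n$. Hence \eqref{e1} with $m=n/2$ shows that the discrepancy
is at least $\sqrt{\de n}$. The upper bounds are the case $d=2$ of Theorem
\ref{t3}.
\end{proof}

\begin{remark}
Nothing of this kind is true on the line. The set of those $x\in \rr$ for which
the least nonnegative residue of $\lfloor x\rfloor$ modulo $n$ is less than $m$
is an $m$-Steinhaus set for $\{ 1\stb n\}$, for each $m=1\stb n-1$.
\end{remark}

\begin{remark}
Theorem \ref{t2} has content in every dimension $k\ge 2$, but the lower bound of
Theorem \ref{t1} tends to infinity only if $k$ exceeds an absolute constant,
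which we have not tried to optimize. We could not decide whether
$D_k (n)\to \infty$ in low dimensions, in particular in the plane. Nor could we
make $\de$ independent of $n$ for fixed $m$ and arbitrary $K$. Our results say
nothing about infinite sets, such as $\zz ^3$.
\end{remark}

\subsection*{The structure of the paper}
Section 2 lists consequences of Theorem \ref{t2}. In Section 3 we reduce the
theorem to two statements on positive definite functions. One is an inequality
for radial functions, which is proved in Section 4. The other replaces
averaging over the rotation group when there is no measurability, and is proved
in Section 5 with the help of a theorem of \cite{OA}. Section 6 contains the
construction for Theorem \ref{t3}.

\section{Applications to colorings and to approximate Steinhaus sets}
Throughout this section $K$, $n$, $\de$ and $\phi _1 \stb \phi _N$ are as in
Theorem \ref{t2}. Our first corollary strengthens \cite[Corollary 2.1]{KL}, which
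provides a copy with more than $n/d$ points of one color.

\begin{corollary}
If $2\le d\le n$ and $\rkk$ is colored with $d$ colors, then some congruent copy
of $K$ has at least $(n+\sqrt{\de n}\,)/d$ points of one color.
\end{corollary}

\begin{proof}
Apply \eqref{e1} to each color class with $m=n/d$, and add the results. We
obtain a copy in which the colors occur $n/d+y_1 \stb n/d+y_d$ times, where
$\sum y_i^2 \ge \de n(d-1)/d$. Let $y=\max y_i$. The numbers $y-y_i$ are
nonnegative and their sum is $dy$. Therefore
$$\sum y_i^2 =\sum (y-y_i )^2 -dy^2 \le d(d-1)y^2 ,$$
and $y\ge \sqrt{\de n}/d$.
\end{proof}

\begin{corollary}
Suppose that a set $S$ meets every congruent copy of $K$ in at least $m-h$ and at
most $m+h$ points, where $1\le m\le n/2$. Then $h\ge \sqrt{\de m/2}$.
\end{corollary}

This is immediate from \eqref{e1}. The nonexistence of $m$-Steinhaus sets is the
statement $h>0$ (for $m>n/2$ pass to the complement of $S$).

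Next we consider sets that satisfy one half of the Steinhaus condition. If no two
points of the same color are to be at a distance occurring in $K$, then clearly
$n$ colors are needed. By \cite{KL}, $n+1$ are needed. In high dimensions the
excess is in fact almost linear in $n$.

\begin{corollary}
If $S$ meets every congruent copy of $K$ in at most one point, then $S$ is
disjoint from at least $\de (1-1/n)N$ of the sets $\phi _j (K)$. A coloring of
$\rkk$ in which no monochromatic pair is at a distance occurring between two
distinct points of $K$ uses at least $n+\de (n-1)$ colors.
\end{corollary}

\begin{proof}
The first statement is \eqref{e1} with $m=1$. It applies to each class of a
coloring as in the second statement. If there are $r$ colors, then counting the
points of the sets $\phi _j (K)$ gives $n\le r\cdot (1-\de (n-1)/n)$. Thus
$r-n\ge r\de (n-1)/n\ge \de (n-1)$.
\end{proof}

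\section{Positive definite functions on discrete groups}
Let $F$ be a countable real closed subfield of $\rr$, and give the additive group
$F^k$ the discrete topology. Its characters (homomorphisms into the unit circle)
form a compact metrizable group. By Bochner's theorem, every positive definite
function on $F^k$ is of the form $\wh \mu (x)=\int \chi (x)\, d\mu (\chi )$ for a
unique finite positive Borel measure $\mu$ on this group.

The word {\it continuous}, applied to a character, will always refer to the
Euclidean topology. The continuous characters are the functions
$x\mapsto e^{i\langle x,\xi \rangle}$ $(\xi \in \rkk )$. They form a
$\si$-compact set, hence a Borel set.

Let $\alg$ be the field of complex algebraic numbers. We shall use the following
result.

\begin{theorem}\label{tOA} {\rm \cite[Theorem 2.3]{OA}}
Let $\mu$ be a Borel probability measure on the character group of the discrete
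additive group $\alg$. Suppose that $\mu$ is invariant under the maps
$\chi (\cdot )\mapsto \chi (u\, \cdot )$ $(u\in \alg ,\ |u|=1)$, and that the set
of continuous characters has $\mu$-measure zero. Then $\mu$ is the Haar measure.
In particular, $\wh \mu (z)=0$ for every $z\ne 0$.
\end{theorem}

Let $\lambda$ be the normalized surface measure on the unit sphere of $\rkk$, and
put
$$\Om (s)=\int e^{is\xi _1} \, d\lambda (\xi )\qquad (s\in \rr ).$$
As $k\ge 2$, we have $\Om (s)=O(s^{-1/2})$ when $s\to \infty$. For $r=\infty$ we
interpret $\Om (rt)$ as $1$ if $t=0$, and as $0$ if $t>0$.

The group $SO(k,F)$ of rotations with entries in $F$ is not amenable if $k\ge 3$.
Nevertheless, the following fixed point theorem holds.

\begin{theorem}\label{t4}
Let $k\ge 2$, and let ${\cal M}$ be a nonempty convex set of positive definite
functions on $F^k$ which is compact in the topology of pointwise convergence and
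invariant under $SO(k,F)$. Then ${\cal M}$ contains a function
$x\mapsto p(|x|)$, where
\begin{equation}\label{e2}
p(t)=\int _{[0,\infty ]} \Om (rt)\, d\si (r)\qquad (t\ge 0)
\end{equation}
with a finite positive measure $\si$ on $[0,\infty ]$.
\end{theorem}

The fact that we are dealing with sets, and not with general functions, will
enter through the triangle inequality \eqref{e3} below.

\begin{proposition}\label{p1}
There are absolute constants $0<c_0 \le 1/2$ and $C>0$ with the following
property. Let $k\ge 2$, let $p$ be given by \eqref{e2}, and suppose that
\begin{equation}\label{e3}
p(0)-p(2t)\le 2\, (p(0)-p(t))\qquad (t>0).
\end{equation}
Then every $n$-point set $K\subset \rkk$ satisfies
\begin{equation}\label{e4}
\sum_{a,b\in K} p(|a-b|)\ge \eta \cdot n\cdot p(0)
\end{equation}
with $\eta =c_0 \cdot n^{-C/k}$. If $K$ lies in a hyperplane, then \eqref{e4}
holds with a number $0<\eta \le 1/2$ depending only on $k$.
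\end{proposition}

\subsection*{Proof of Theorem \ref{t2}}
Let $\eta$ be as in Proposition \ref{p1}, and put $\de =\eta /4\le 1/8$. Choose
$F$ so that $K\subset F^k$, and let $G$ be the group generated by $SO(k,F)$ and
the translations by elements of $F^k$. The pairs $(S,m)$ with $S\subset F^k$ and
$m\in [1,n-1]$ form a compact metrizable space
$\Sigma =\{ 0,1\} ^{F^k} \times [1,n-1]$, on which $G$ acts through the first
coordinate. For $\phi \in G$ consider the continuous function
$$Q_\phi (S,m)=(|S\cap \phi (K)|-m)^2 -\de \cdot m(1-m/n).$$
It is enough to find a convex combination of the functions $Q_\phi$ that is
positive everywhere on $\Sigma$. Indeed, by compactness its coefficients can
then be made rational, and we obtain \eqref{e1} by repeating each motion a
suitable number of times.

Suppose there is no such combination. Then the Hahn--Banach theorem separates the
convex hull of the functions $Q_\phi$ from the open cone of positive functions.
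Thus there is a probability measure $P$ on $\Sigma$ such that
\begin{equation}\label{e5}
\int Q_\phi \, dP\le 0\qquad (\phi \in G).
\end{equation}
The measures satisfying \eqref{e5} form a compact, convex, $G$-invariant set. Let
${\cal P}$ consist of its translation invariant elements. Then ${\cal P}$ is
compact, convex and invariant under $SO(k,F)$, and it is nonempty by the
Markov--Kakutani theorem.

Put $g_x (S,m)=1_S (x)-m/n$ for $x\in F^k$. If $P\in {\cal P}$, then
$\int g_x g_y \, dP$ depends only on $x-y$, and is a positive definite function
of $x-y$. Applying Theorem \ref{t4} to the set of these functions, we find a
$P\in {\cal P}$ such that
$$\int g_x g_y \, dP=p(|x-y|)\qquad (x,y\in F^k ),$$
where $p$ is of the form \eqref{e2}. We have
$$2\, (p(0)-p(|x-y|))=\int (g_x -g_y )^2 \, dP=P\big( 1_S (x)\ne 1_S (y)\big) ,$$
and the right side satisfies the triangle inequality. This gives \eqref{e3} for
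positive $t\in F$, and then for all $t>0$, since $p$ is continuous on
$(0,\infty )$.

Write $X=|S\cap K|$, $V=\int (X-m)^2 \, dP$ and $M=\int m(1-m/n)\, dP$. Then
$M\ge 1/2$, and $V\le \de M$ by \eqref{e5}. Hence $\sqrt V \le \sqrt{M/8} \le
M/2$. Integrating the identity
$$\sum_{a\in K} g_a^2 =m(1-m/n)+(1-2m/n)(X-m)$$
we obtain $n\cdot p(0)\ge M-\sqrt V \ge M/2$. Since $X-m=\sum_{a\in K} g_a$,
Proposition \ref{p1} yields
$$V=\sum_{a,b\in K} p(|a-b|)\ge \eta M/2=2\de M.$$
This contradicts $V\le \de M$. \hfill $\square$

\section{Proof of Proposition \ref{p1}}
We may assume that $p(0)=\si ([0,\infty ])=1$. Put
$$W(r)=\sum_{a,b\in K} \Om (r|a-b|)\qquad (0\le r\le \infty ).$$
The left side of \eqref{e4} equals $\int W\, d\si$. The function $W$ is
continuous on $[0,\infty ]$, we have $W(0)=n^2$ and $W(\infty )=n$, and
\begin{equation}\label{e6}
W(r)=\int \Big| \sum_{a\in K} e^{ir\langle a,\xi \rangle} \Big| ^2
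d\lambda (\xi )\ge 0\qquad (r<\infty ).
\end{equation}

\subsection*{The structure of the proof}
The integral $\int W\, d\si$ can be small only if $\si$ is concentrated on the
set where $W$ is small. We show that this set is covered by
$O(1+(\log n)/k)$ intervals of the form $[r,2r)$. On the other hand, \eqref{e3}
implies that a fixed proportion of the mass of any such interval is matched by
mass to its right. Consequently, a mass of at least a constant times $n^{-C/k}$
lies outside all the intervals.

Both steps have precedents. The slow decay of the Fourier transform of an
indicator function is basic to Beck's method \cite{BC}, and was applied to the
Steinhaus problem in \cite{KW}. Sums of Bessel functions along lacunary
sequences were used in \cite{OV} to bound the density of sets avoiding many
distances. In our argument the lacunary sequence consists of frequencies.

\begin{lemma}\label{l1}
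For every $0<R<\infty$ we have $\si ([R,2R))\le 50\cdot \si ([2R,\infty ])$.
\end{lemma}

\begin{proof}
Let $h(s)=2\Om (s)-\Om (2s)-1$. Then \eqref{e3} states that
$\int h(rt)\, d\si (r)\le 0$ for every $t>0$. The inequalities
$\cos y\ge 1-y^2 /2$ and $\cos 2y\le 1-2y^2 +\frac23 y^4$ give
$$2\cos y-\cos 2y-1\ge y^2 -\tfrac23 y^4 .$$
Since $\int \xi _1^2 \, d\lambda =1/k$ and
$\int \xi _1^4 \, d\lambda =3/(k(k+2))$, it follows that $h(s)\ge x-2x^2$, where
$x=s^2 /k$.

Choose $t$ so that $(Rt)^2 =k/10$. Then $h(rt)\ge 0$ for $r<R$, and
$h(rt)\ge 2/25$ for $R\le r<2R$. As $h\ge -4$ everywhere, we obtain
$\frac{2}{25} \si ([R,2R))\le 4\si ([2R,\infty ])$.
\end{proof}

\begin{lemma}\label{l2}
There are absolute constants $\gamma >0$ and $A\ge 1$ such that for every
$k\ge 2$ there is a number $B\ge e^{\gamma k}$ with the following property. If
$x_1 \stb x_J$ are positive and $x_{i+1} \ge 2x_i$ for every $i<J$, then
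$$\sum_{i=1}^J B^i \, \Om (x_i )\ge -A.$$
\end{lemma}

\begin{proof}
First let $k$ be large, say $k\ge k_0$, and put $\al =k/2-1$. We have
$$\Om (s)=\Gamma (\al +1)(2/s)^\al J_\al (s)=
\prod_{\ell =1}^\infty \big( 1-s^2 /z_\ell ^2 \big) ,$$
where $z_1 <z_2 <\ldots$ are the positive zeros of the Bessel function $J_\al$.
Moreover, $|J_\al (s)|\le 1$ for $s>0$, and $z_1 >\al$. (See
\cite[\S\S 15.41, 13.42, 15.3]{W}.) Comparing the coefficients of $s^2$ we find
$\sum z_\ell ^{-2} =1/(2k)$. As $1-y\ge e^{-2y}$ on $[0,1/4]$, we get
$$\Om (s)>0\quad (0\le s\le \al ),\qquad
\Om (s)\ge e^{-s^2 /k} \ge e^{-\al /8} \quad (0\le s\le \al /2).$$
We also have $|\Om (s)|\le \ep \cdot (\al /s)^\al$, where
$\ep =\Gamma (\al +1)(2/\al )^\al$. Since $1-\log 2>3/10$, Stirling's formula
gives $\ep \le e^{-3\al /10}$ for large $k$. Put $B=e^{\al /20}$. If $k_0$ is
large enough, then
$$B\cdot 2^{-\al} \le 1/2\qquad \text{and} \qquad 2\ep B^2 \le e^{-\al /8} .$$

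If every $x_i$ is at most $\al$, then the sum in question is positive. Otherwise
let $q$ be the first index with $x_q >\al$. The terms with $i<q$ are positive,
and
$$\sum_{i\ge q} B^i |\Om (x_i )|\le \ep B^q \sum_{j\ge 0} (B\cdot 2^{-\al})^j
\le 2\ep B^q \le B^{q-2} e^{-\al /8} .$$
If $q\le 2$, then the last expression is at most $1$. If $q\ge 3$, then
$x_{q-2} \le \al /2$, so it is at most $B^{q-2} \Om (x_{q-2})$. In both cases the
whole sum is at least $-1$.

Now let $2\le k<k_0$. Choose $H\ge 1$ such that $|\Om (s)|\le Hs^{-1/2}$ for all
$s\ge 1$ and all these values of $k$, and put $B=1+1/(14H)$. We have
$\Om \ge 1/2$ on $[0,1]$. So we may assume that there is a first index $q$ with
$x_q >1$, and then
$$\sum_{i=1}^J B^i \Om (x_i )\ge \frac12 \sum_{i=1}^{q-1} B^i
-HB^q \sum_{j\ge 0} (B/\sqrt2 )^j \ge 7H(B^q -B)-7HB^q =-7HB.$$
Since $k_0$ and $H$ are absolute constants, the lemma follows.
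\end{proof}

\subsection*{Conclusion of the proof of Proposition \ref{p1}}
The set $Z=\{ r\colon W(r)\le n/2\}$ is a compact subset of $(0,\infty )$. If it
is empty, then $\int W\, d\si \ge n/2$ and we are done. Otherwise let
$r_1 =\min Z$, and let $r_{i+1}$ be the least element of
$Z\cap [2r_i ,\infty )$ as long as this set is nonempty. We obtain numbers
$r_1 \stb r_J \in Z$ such that the disjoint intervals $I_i =[r_i ,2r_i )$ cover
$Z$. By Lemma \ref{l2},
$$-An^2 \le \sum_{a\ne b} \, \sum_{i=1}^J B^i \, \Om (r_i |a-b|)
=\sum_{i=1}^J B^i (W(r_i )-n)\le -\frac n2 B^J .$$
Thus $B^J \le 2An$, and $J\le \log (2An)/(\gamma k)$.

Let $\tau$ be the $\si$-measure of the complement of $I_1 \cup \ldots \cup I_J$,
and put $T_i =\tau +\sum_{j\ge i} \si (I_j )$. Then $T_1 =1$ and
$T_{J+1} =\tau$. By Lemma \ref{l1},
$$\si (I_i )\le 50\cdot \si ([2r_i ,\infty ])\le 50\, T_{i+1} ,$$
so $T_i \le 51\, T_{i+1}$. As $51<e^4$, this gives
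$\tau \ge e^{-4J} \ge (2An)^{-4/(\gamma k)}$. Since $W\ge 0$ everywhere and
$W>n/2$ off $Z$, we conclude that
$$\int W\, d\si \ge \frac n2 \tau \ge
\frac12 (2A)^{-2/\gamma} \cdot n^{1-4/(\gamma k)} .$$
This proves the first statement.

Suppose that $K$ lies in a hyperplane, which we may take to be
$\rr ^{k-1} \times \{ 0\}$. The projection of $\lambda$ to $\rr ^{k-1}$ has a
density that is positive and continuous on the open unit ball. Hence this
density majorizes $g=c' \cdot 1_D *1_D$, where $D\subset \rr ^{k-1}$ is the ball
of radius $1/4$ about the origin, and $c'>0$ depends only on $k$. The Fourier
transform $\wh g$ is nonnegative, so \eqref{e6} gives
$$W(r)\ge \sum_{a,b\in K} \wh g (r(a-b))\ge n\cdot \wh g (0)\qquad (r<\infty ).$$
Therefore \eqref{e4} holds with $\eta =\min (\wh g (0),1/2)$. \hfill $\square$

\section{Proof of Theorem \ref{t4}}
We identify $F^2$ with $E=F+iF$, which is an algebraically closed subfield of
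$\cc$ containing $\alg$. Let $U=\{ u\in E\colon |u|=1\}$. Every element of $U$
is the square of an element of $U$, and every $z\in E$ with $|z|\le 2$ is the sum
of two elements of $U$. For a character $\chi$ of $E$ and for $w\in E$ we write
$\chi _w (z)=\chi (wz)$.

\subsection*{The idea of the proof}
The coordinates of $K$ may be transcendental, so our first task is to extend
Theorem \ref{tOA} from $\alg$ to $E$. The difficulty is that a character might be
continuous on some of the sets $\alg z$ and discontinuous on others. We exclude
this by means of linear relations among products of unit vectors of the form
$(av-1)/(a-v)$. After this, we average over the rotations of one coordinate plane
at a time.

\begin{lemma}\label{l3}
Let $\mu$ be a finite positive Borel measure on the character group of $E$ which
is invariant under the maps $\chi \mapsto \chi _u$ $(u\in U)$. If the set of
continuous characters has $\mu$-measure zero, then $\wh \mu (z)=0$ for every
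$z\in E\setminus \{ 0\}$.
\end{lemma}

\begin{proof}
The image of $\mu$ under $\chi \mapsto \chi _z$ satisfies the same conditions, so
we may assume $z=1$. For a character $\chi$ let $L_\chi$ be the set of those
$w\in E$ for which $\chi _w$ is continuous on $\alg$. This is a linear space over
$\alg$. The sets $Y_w =\{ \chi \colon w\in L_\chi \}$ are Borel. It is enough to
prove $\mu (Y_1 )=0$, for then we can restrict the characters to $\alg$ and apply
Theorem \ref{tOA}.

For $u\in U$ put $\Delta (u)=\mu (Y_1 \setminus Y_u )$. The invariance of $\mu$
implies that $\mu (Y_u )=\mu (Y_1 )$, and that
\begin{equation}\label{e7}
\Delta (u)=\mu (Y_u \setminus Y_1 )=\mu (Y_w \setminus Y_{wu})\qquad (u,w\in U).
\end{equation}
We claim that $\Delta$ vanishes identically. Fix $v\in U$; we have to show that
$\Delta (v^2 )=0$.

For an integer $a\ge 2$ let $\be _a =(av-1)/(a-v)$. Then $\be _a \in U$, and
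\begin{equation}\label{e8}
\be _a \be _b -1=\frac{(ab-1)(v^2 -1)}{(a-v)(b-v)} ,\qquad
\be _a -\be _b =\frac{(b-a)(v^2 -1)}{(a-v)(b-v)} .
\end{equation}
Writing $q_{ab} =(b-a)/(ab-1)$, we get
$q_{ab} \be _a \be _b =q_{ab} +\be _a -\be _b$. Therefore
\begin{equation}\label{e9}
q_{ab} \be _a \be _b +q_{bc} \be _b \be _c +q_{cd} \be _c \be _d
+q_{da} \be _d \be _a =q_{ab} +q_{bc} +q_{cd} +q_{da} .
\end{equation}
For fixed distinct $a,b,c$, the right side is a rational function of $d$ with a
pole at $1/a$, so it has only finitely many zeros. Hence we can select, one
element at a time, an infinite set $I$ of integers greater than $1$ such that the
right side of \eqref{e9} is nonzero whenever $a,b,c,d\in I$ are distinct.

Let $I_M$ consist of the first $M$ elements of $I$. Given $\chi \notin Y_1$, join
distinct elements $a,b\in I_M$ if $\be _a \be _b \in L_\chi$. This graph has no
cycle of length four, since otherwise \eqref{e9} would give $1\in L_\chi$. Thus
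any two vertices have at most one common neighbor, and the number of edges is
$O(M^{3/2})$. Integrating over $\chi \notin Y_1$ and using \eqref{e7}, we obtain
\begin{equation}\label{e10}
\frac{1}{M(M-1)} \sum_{a,b\in I_M ,\ a\ne b} \Delta (\be _a \be _b )\to 0
\qquad (M\to \infty ).
\end{equation}

Now let $\ell \ge 1$ be an integer, and put $w=v^{2\ell}$. Take distinct
$a_0 \stb a_{2\ell} \in I_M$, and let $u_j =\be _{a_0} \be _{a_j}$
$(j=1\stb 2\ell )$ and $D(x)=\prod_{j=0}^{2\ell} (a_j -x)$. If $P$ is a
polynomial with rational coefficients and of degree less than $2\ell$, then
$P(x)/\prod_{j=1}^{2\ell} (a_j -x)$ is a rational linear combination of the
fractions $1/(a_j -x)$ $(j\ge 1)$. By \eqref{e8}, the number
$(v^2 -1)P(v)/D(v)$ is then a rational linear combination of the numbers
$u_j -1$. We can write $D(x)=P_1 (x)+x^{2\ell} P_2 (x)$, where both $P_1$ and
$P_2$ have degree less than $2\ell$. It follows that
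$$v^2 -1=(v^2 -1)\frac{P_1 (v)}{D(v)} +w\cdot (v^2 -1)\frac{P_2 (v)}{D(v)}$$
is a rational linear combination of the numbers $u_j -1$ and $wu_j -w$. So if
$L_\chi$ contains $1$, $w$ and all the numbers $u_j$ and $wu_j$, then it contains
$v^2$. In view of \eqref{e7}, this shows that
$$\mu \big( (Y_1 \cap Y_w )\setminus Y_{v^2} \big) \le
2\sum_{j=1}^{2\ell} \Delta (\be _{a_0} \be _{a_j}).$$
Average over all choices of $a_0 \stb a_{2\ell}$, and let $M\to \infty$. By
\eqref{e10}, the left side is zero. Poincar\'e's recurrence theorem, applied to
the map $\chi \mapsto \chi _{v^2}$, shows that almost every element of $Y_1$
belongs to $Y_{v^{2\ell}}$ for some $\ell \ge 1$. Hence $\Delta (v^2 )=0$, as
claimed.

It follows that the restriction $\mu '$ of $\mu$ to $Y_1$ is invariant under $U$.
Put $\omega (z)=\int |\chi (z)-1|\, d\mu '(\chi )$. Then $\omega$ is subadditive,
and $\omega (uz)=\omega (z)$ for $u\in U$. Since the elements of $Y_1$ are
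continuous on $\alg$, dominated convergence gives $\omega (1/j)\to 0$ as
$j\to \infty$. If $|z|\le 2/j$, then $z=(u+u')/j$ with $u,u'\in U$, and thus
$\omega (z)\le 2\omega (1/j)$. Therefore $\wh{\mu '}$ is uniformly continuous on
$E$, and extends to a continuous positive definite function on the plane. By
Bochner's theorem on $\rr ^2$ and the uniqueness of the representing measure,
$\mu '$ is concentrated on the continuous characters. These form a null set, so
$\mu (Y_1 )=0$.
\end{proof}

\subsection*{Conclusion of the proof of Theorem \ref{t4}}
Call a positive definite function on $F^k$ {\it thin} if it vanishes outside a
finite union of proper linear subspaces. Let $e_1 \stb e_k$ be the standard
basis, and let $V_j$ be the span of $e_1 \stb e_j$ over $F$. We say that a
function is of {\it type $j$} if it equals $\wh \mu +\rho$, where $\rho$ is thin,
$\mu$ is a finite positive measure, and $\mu$-almost every character is
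continuous on $V_j$. Every element of ${\cal M}$ is of type $0$, and a function
of type $j+1$ is also of type $j$.

Let $1\le j\le k-1$, and suppose that $\wh \mu +\rho \in {\cal M}$ is of type
$j-1$. We show that ${\cal M}$ has an element of type $j+1$. Identify the plane
$\Pi$ spanned by $e_j$ and $e_{j+1}$ with $E$. For $u\in U$ let
$R_u \in SO(k,F)$ act as multiplication by $u$ on $\Pi$, and as the identity on
$\Pi ^\perp$. Average the images of $\mu$ and of $\rho$ under these rotations
along a F\o lner sequence of the countably infinite Abelian group $U$. Passing to
a subsequence, we obtain limits $\mu _*$ and $\rho _*$. Then
$\wh{\mu _*} +\rho _* \in {\cal M}$, and $\mu _*$ is invariant under every $R_u$.

The function $\rho _*$ is thin. Indeed, if $x$ is not in a subspace $L$, then
$R_u x\in L$ for at most two values of $u$. This is clear if $x\in \Pi ^\perp$;
otherwise the points $R_u x$ are distinct points of a circle through $x$, and the
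affine hull of any three of them contains $x$. So $\rho _*$ vanishes outside the
same union of subspaces as $\rho$.

The rotations $R_u$ fix $V_{j-1}$ pointwise, so $\mu$ and $\mu _*$ have the same
image under restriction of characters to $V_{j-1}$. Thus $\mu _*$-almost every
character is continuous on $V_{j-1}$. Write $\mu _* =\mu _1 +\mu _2$, where
$\mu _1$ is the restriction of $\mu _*$ to the set of characters continuous on
$\Pi$. Then $\mu _1$-almost every character is continuous on
$V_{j-1} +\Pi =V_{j+1}$.

For $\mu _2$ we argue as in \cite{KKV}. If $y\in \Pi ^\perp$, then the complex
measure $\chi (y)\, d\mu _2 (\chi )$ is a linear combination of four positive
measures, each invariant under the rotations $R_u$ and absolutely continuous
with respect to $\mu _2$. Restricting the characters to $\Pi$ and applying Lemma
\ref{l3}, we get $\wh{\mu _2} (z+y)=0$ for every nonzero $z\in \Pi$. Hence
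$\wh{\mu _2}$ is thin, and $\wh{\mu _1} +(\wh{\mu _2} +\rho _* )$ is of type
$j+1$.

By induction, ${\cal M}$ contains a function $\wh \mu +\rho$ of type $k$. Here
$\mu$ can be regarded as a measure on $\rkk$, so that
$\wh \mu (x)=\int e^{i\langle x,\xi \rangle} d\mu (\xi )$. Since $SO(k,F)$ is
dense in $SO(k)$, there are finitely supported probability measures $\pi _i$ on
$SO(k,F)$ converging weakly to the Haar measure of $SO(k)$. Then
$$\int \wh \mu (Rx)\, d\pi _i (R)\to \int \Om (|\xi |\cdot |x|)\, d\mu (\xi )
\qquad (x\in F^k ).$$
If $x\ne 0$, then the rotations taking $x$ into a given proper subspace of $\rkk$
form a closed set of Haar measure zero. The $\pi _i$-measure of this set tends to
zero, and so $\int \rho (Rx)\, d\pi _i (R)\to 0$. Therefore ${\cal M}$ contains
the function $p(|x|)$ given by \eqref{e2}, where $\si$ is the image of $\mu$
under $\xi \mapsto |\xi |$, together with an atom of mass $\rho (0)$ at $\infty$.
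\hfill $\square$

\section{Proof of Theorem \ref{t3}}
We first find a measure, carried by a few concentric spheres, that gives almost
the same mass to every color in every position. Then we replace it by a finite
set.

Let $\lambda _r$ be the normalized surface measure on the sphere of radius $r$
about the origin. For a positive integer $L$ put
$$\kappa =\sum_{j=0}^L w_j \lambda _{j+1} ,\qquad w_j =2^{-L} \binom Lj ,$$
and let $q=\max (1/2,\cos (\pi /d))<1$. The inverse image of a color class under
an isometry is a set of the form
\begin{equation}\label{e11}
T=\{ x\in \rkk \colon \lfloor \langle x,e\rangle +t\rfloor \equiv 0 \pmod d\} ,
\end{equation}
where $|e|=1$ and $t\in \rr$. In this section the implied constants depend only
on $k$ and $d$.

\begin{lemma}\label{l4}
Every set of the form \eqref{e11} satisfies $\kappa (T)=1/d+O(q^L )$.
\end{lemma}

\begin{proof}
As $\kappa$ is rotation invariant, we may take $e=e_1$. Hyperplanes have
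$\kappa$-measure zero, so $\kappa (T)$ is a continuous function of $t$ with
period $d$. Its Fourier coefficient at the frequency $\theta =2\pi \ell /d$
$(\ell \in \zz )$ is $b_\ell \cdot \Phi (\theta )$, where
$$b_\ell =\frac1d \int _0^1 e^{-i\theta t} \, dt,\qquad
\Phi (\theta )=\sum_{j=0}^L w_j \, \Om ((j+1)\theta ).$$
Here $b_0 \Phi (0)=1/d$. If $\ell \ne 0$, then $|b_\ell |\le 1/|\ell |$, and
$b_\ell =0$ if $d\mid \ell$. Since $\Phi$ is even, it suffices to prove that
$\Phi (\theta )=O(q^L \ell ^{-1/2})$ whenever $\ell >0$ and $d\nmid \ell$.

The distribution of $\xi _1$ under $\lambda$ has a density proportional to
$(1-z^2 )^{(k-3)/2}$ on $(-1,1)$. So, up to a factor depending only on $k$,
$\Phi (\theta )$ equals
$$\int _{-1}^1 (1-z^2 )^{(k-3)/2} \, e^{i\theta z}
\Big( \frac{1+e^{i\theta z}}{2} \Big) ^L dz.$$
The integrand is holomorphic in the strip $|\operatorname{Re} z|<1$, and decays
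exponentially as $\operatorname{Im} z\to +\infty$. It is continuous up to the
boundary except possibly at $\pm 1$, where it is $O(|z\mp 1|^{-1/2})$. By
Cauchy's theorem we may replace the path of integration by the two half-lines
$z=\pm 1+iy$ $(y>0)$. On these, $(1+e^{i\theta z})/2$ lies on the segment joining
$1/2$ to $(1+e^{\pm i\theta})/2$. As $|\cos (\theta /2)|\le \cos (\pi /d)$, its
absolute value is at most $q$. Therefore
$$\Phi (\theta )=O\Big( q^L \int _0^\infty \big( y\sqrt{4+y^2} \,\big) ^{(k-3)/2}
e^{-\theta y} \, dy\Big) =O(q^L \ell ^{-1/2}),$$
as required.
\end{proof}

For every integer $0\le n'\le n$ and every $r>0$ there is a set $P$ of $n'$
points on the sphere of radius $r$ such that
\begin{equation}\label{e12}
\big| \, |P\cap H|-n'\lambda _r (H)\big| \le \Delta
\end{equation}
for every closed half-space $H$, where $\Delta \ge 1$ is as follows. If $k=2$,
then equally spaced points give $\Delta =1$. If $k\ge 3$, then we may take
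$\Delta =O\big( n^{\frac12 -\frac1{2k-2}} \sqrt{\log n} \,\big)$; this is J.
Beck's upper bound for the discrepancy of spherical caps (see \cite{B} and
\cite[Theorem 24D]{BC}).

Let $L=\lceil \log n/\log (1/q)\rceil$, so that $nq^L \le 1$. Choose nonnegative
integers $n_0 \stb n_L$ with sum $n$ such that $|n_j -nw_j |\le 1$. Let $K_j$ be a
set of $n_j$ points on the sphere of radius $j+1$ satisfying \eqref{e12}, and put
$K=K_0 \cup \ldots \cup K_L$. (In the plane, $K$ consists of the vertices of
concentric regular polygons.)

Let $T$ be as in \eqref{e11}. Inside the ball of radius $L+1$, the set $T$ is a
union of at most $2L+3$ disjoint slabs, each of which is the difference of two
nested closed half-spaces. Hence
$$\big| \, |K_j \cap T|-nw_j \lambda _{j+1} (T)\big| \le 2(2L+3)\Delta +1.$$
Summing over $j$ and applying Lemma \ref{l4}, we obtain
$$|K\cap T|=n\cdot \kappa (T)+O(L^2 \Delta )=\frac nd +O(\Delta \log ^2 n).$$
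This is the statement of the theorem. \hfill $\square$

\end{document}
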